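\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\mathsf p}
\numberwithin{equation}{section}

\begin{document}

\title[Breakdown of Dynamical Localization]{Breakdown of Dynamical Localization in\\ Disordered Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip

The disordered xy chain satisfies a zero-velocity Lieb-Robinson bound however weak the disorder is. We show that this localization can be lost in two ways, even after the bound is relaxed to a logarithmic light cone with exponential decay in disorder average. First, suppose that the mean localization length of the chain is at least $1/\log 2$, the threshold predicted by avalanche theory. Then deterministic Ising couplings of arbitrarily small total norm destroy every bound of this kind. Second, in dimension two and higher, the nearest neighbor xy model with random couplings and fields satisfies no such bound uniformly over finite volumes, however strong the fields are. The proofs use no hypothesis on thermalization or level statistics.

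\section{Introduction}

Hamza, Sims and Stolz \cite{HSS} proposed to express localization of a quantum spin system through a Lieb-Robinson bound with velocity zero, and they proved such a bound for the xy chain in a random field. That chain is equivalent to free fermions. The questions behind their work were whether localization survives interactions between these fermions, as argued in \cite{BAA,GMP}, and whether it holds for multi-dimensional spin systems.

Later rigorous work has concentrated on positive results in one dimension, at strong disorder or low energy. Physicists have meanwhile come to expect negative answers in the other regimes. The avalanche theory of De Roeck and Huveneers \cite{DH} predicts that a localized chain is unstable once its localization length exceeds $1/\log 2$, and that there is no stable localization in higher dimension. In particular, a weakly disordered xy chain should not tolerate any interaction \cite{CC,CAL}. This theory assumes that certain rare regions thermalize and behave like random matrices, which nobody knows how to verify for a nearest neighbor Hamiltonian.

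We prove instability results in both regimes without such an assumption. Interactions are expected to produce a light cone that grows logarithmically in time even in a localized system, so this is the bound that we test, see Definition~\ref{def:cone}. Our results are the following.

(i) Let $\xi$ be the one-particle localization length of the xy chain, averaged over the density of states. If $\xi\ge 1/\log 2$, which is the case at weak disorder, then there is a deterministic Ising perturbation of arbitrarily small total norm for which no logarithmic light cone holds. If the Ising couplings are instead placed at random with density $p$, then the many-body localization length is at least of order $1/p$, so it diverges as the perturbation is removed. This is Theorem~\ref{thm:chain} with Corollary~\ref{cor:chain}.

(ii) In $d\ge2$ no perturbation and no condition on the strength of the fields are needed. If the couplings can be arbitrarily small, the xy model itself has no logarithmic light cone uniformly over finite volumes. In fact it has no light cone narrower than every power of time. This is Theorem~\ref{thm:comb}.

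The mechanism explains the threshold. Consider a particle, which we call the \emph{carrier}, in an orbital close to an Ising bond. A second particle, a \emph{spectator}, shifts the energy of the carrier in proportion to its own weight at the bond. About $\xi v$ orbitals have weight at least $e^{-v}$, and their occupations produce $2^{\xi v}$ different shifts. If $\xi\log2\ge1$, there are enough shifts to tune the energy of the carrier to accuracy $e^{-v}$, however large $v$ is. The initial state can then compensate for the disorder and bring very distant orbitals into resonance. In $d\ge2$ a junction of several chains plays the role of the Ising bond, and it can draw on as many chains as needed.

That spectators shift resonances is known in physics as spectral diffusion, and its relevance for localization was stressed in \cite{GMPB}. Heuristic obstructions to strictly conserved local quantities in $d\ge2$ are discussed in \cite{DH,CPLS}. The main difficulty in a proof is that the spectators are themselves mobile and interact with each other. We handle it by passing to spectral coordinates for the free parts of the system, which are the action-angle variables of the Toda lattice \cite{Moser}. In these coordinates the energy and the weight of each orbital can be varied separately. We then adapt the transversality method for Bernoulli convolutions \cite{Sol,PS}.

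We should say plainly what is not achieved. We exclude exponential decay in disorder average, which is the form of the bounds in \cite{HSS,NR}. We do not exclude stretched exponential decay, and we do not prove thermalization. The interaction in (i) is sparse, and the volumes used in (ii) are combs rather than cubes. Section~\ref{sec:conrem} returns to these points.

\section{Lieb-Robinson Bounds and Their Breakdown}

\subsection{The Models}

For a finite set $N\subset\Z^d$ we consider a spin $1/2$ at each site, with Pauli matrices $\sigma_x^1,\sigma_x^2,\sigma_x^3$. Put $\sigma_x^\pm=\frac12(\sigma_x^1\pm i\sigma_x^2)$. The isotropic xy model is
\begin{equation}\label{eq:xy}
H_N=\sum_{\substack{\{x,y\}\subset N\\ |x-y|=1}}a_{xy}(\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^+)+\sum_{x\in N}b_x\sigma_x^+\sigma_x^- .
\end{equation}
For $d=1$ we also consider
\begin{equation}\label{eq:xxz}
H_N^\lambda=H_N+\sum_{x,x+1\in N}\lambda_x\sigma_x^3\sigma_{x+1}^3 .
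\end{equation}
In either case $\tau_t^N$ denotes the Heisenberg dynamics. We assume throughout:

\medskip
\noindent{\bf (A)} The couplings $a_{xy}$ and the fields $b_x$ are two independent i.i.d.\ families. They take values in compact intervals $[a_-,a_+]\subset[0,\infty)$ and $[b_-,b_+]$, on which they have strictly positive Lipschitz densities.
\medskip

Let $\mu$ be the density of states measure of the Jacobi operator on $\Z$ with these off-diagonal and diagonal entries. It has a bounded density by the Wegner estimate, and its support is $\Sigma=[b_--2a_+,b_++2a_+]$. By the Thouless formula the Lyapunov exponent is
\[
\gamma(E)=\int\log|E-E'|\,d\mu(E')-\E\log a .
\]
It is continuous, and it is strictly positive by F\"urstenberg's theorem. See \cite{CL} for these facts. We define
\[
\gamma_*=\min_{\Sigma}\gamma>0,\qquad \xi=\int\frac{d\mu(E)}{\gamma(E)} .
\]

The logarithmic capacity of $\Sigma$ is $|\Sigma|/4$, so $\int\gamma\,d\mu\le\log(|\Sigma|/4)-\E\log a$. By Jensen's inequality, the condition $\xi\log2\ge1$ therefore holds whenever
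\[
a_++\tfrac14(b_+-b_-)\le 2\exp(\E\log a).
\]
For couplings sufficiently close to $1$, any field distribution of width less than $4$ qualifies.

\begin{definition}\label{def:cone}
A random spin system has a logarithmic light cone with rate $\eta>0$ if there are $C,\beta<\infty$ such that
\begin{equation}\label{eq:cone}
\E\,\big\|[\tau_t^N(A),B]\big\|\le C\,(|N|+|t|)^\beta e^{-\eta|x-y|}
\end{equation}
for all finite connected $N\subset\Z^d$, all $t\in\R$, all $x,y\in N$, and all Pauli matrices $A$ at $x$ and $B$ at $y$.
\end{definition}

\subsection{Some Prior Results}

For the unperturbed chain, \cite[Theorem 3.2]{HSS} derives \eqref{eq:cone} with $\beta=0$ from one-particle dynamical localization. In one dimension the latter requires no lower bound on the disorder, see \cite{KS,DSS}.

Nachtergaele and Reschke \cite{NR} call a chain exponentially dynamically localized if it satisfies a bound that implies \eqref{eq:cone}. They show that local integrals of motion with exponential tails lead to such a bound. They also study \eqref{eq:xxz} with sparse random $\lambda_x$, and prove power-law lower bounds on transmission times. Elgart and Klein \cite{EK} obtain a logarithmic light cone for the random XXZ chain in fixed energy intervals.

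At strong disorder and all energies, many-body localization follows from an unproved assumption on level spacings \cite{Imbrie,DHH}, while the absence of normal heat conduction is known unconditionally \cite{DGHP}. The evidence for instability at weak disorder \cite{DH,CC,CAL} is heuristic or numerical. The criterion in terms of the mean localization length appears in \cite{CC}.

\subsection{Main Results}

\begin{theorem}\label{thm:chain}
Let $d=1$, assume {\bf (A)}, and suppose that $\xi\log2\ge1$. For every $\varepsilon>0$ there are $c>0$ and $m_0$ such that the following holds whenever $m\ge m_0$ and $3\le n\le e^{cm}$.

Let the interval $N$ consist of $n+2$ blocks of $m$ sites, with a pair of sites between consecutive blocks. Suppose that $(nm)^{-4}\le|\lambda_x|\le1$ on the bond inside each pair, and that $\lambda_x=0$ on the other bonds of $N$. Then there are a time $0\le t\le e^{2\gamma_*m}$, sites $x,y\in N$ with $|x-y|\ge(n-2)m$, and Pauli matrices $A$ at $x$ and $B$ at $y$, such that
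\begin{equation}\label{eq:lower}
\E\,\big\|[\tau_t^N(A),B]\big\|\ge e^{-\varepsilon nm}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:chain}
Assume {\bf (A)} and $\xi\log2\ge1$.

(a) For every $\lambda>0$ there is a deterministic sequence with $\sum_{x\in\Z}|\lambda_x|\le\lambda$ such that \eqref{eq:xxz} has no logarithmic light cone, with any rate.

(b) Let $0<|\lambda|\le1$ and $0<p<1$. Let the $\lambda_x$ be independent of each other and of the $a$'s and $b$'s, equal to $\lambda$ with probability $p$ and to $0$ otherwise. If \eqref{eq:xxz} has a logarithmic light cone with rate $\eta$, then $\eta\le-\log(1-p)$.
\end{corollary}

\begin{proof}
Take $n=m$. The right side of \eqref{eq:cone} is then at most $e^{-\eta m^2(1+o(1))}$ for the data of Theorem~\ref{thm:chain}. For (a), place the intervals $N$ for all large $m$ disjointly in $\Z$, with couplings $m^{-3}$. Their sum is less than $\lambda$ if the first $m$ is large enough, and \eqref{eq:lower} gives $\eta\le\varepsilon$ for every $\varepsilon$. For (b), the required pattern of couplings has probability $(1-p)^{m^2(1+o(1))}$. Hence $\eta\le\varepsilon-\log(1-p)$.
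\end{proof}

\begin{theorem}\label{thm:comb}
Let $d\ge2$ and assume {\bf (A)} with $a_-=0$. For every $\varepsilon>0$ there are $c>0$ and $m_0$ such that, whenever $m\ge m_0$ and $3\le n\le e^{cm}$, the conclusion of Theorem~\ref{thm:chain} holds for the xy model \eqref{eq:xy} on a connected set $N$ with $|N|\le Cnm$. Here $C$ depends only on the distributions.

Consequently \eqref{eq:xy} has no logarithmic light cone. Moreover, for every $\eta>0$ there is $\alpha>0$ such that \eqref{eq:cone} still fails when its right side is replaced by $Ce^{-\eta(|x-y|-|t|^\alpha)}$, whatever the constant $C$.
\end{theorem}

The consequences follow by taking $\varepsilon=\eta/2$, $n=\lfloor e^{cm}\rfloor$ and $\alpha=c/(2\gamma_*)$. The next two sections prove \eqref{eq:lower} for both theorems at once.

\section{The Free Chain in Spectral Coordinates}

\subsection{Eigenfunctions at the Endpoints}

Let $J$ be the Jacobi matrix with random diagonal $b_1,\dots,b_m$ and off-diagonal $a_1,\dots,a_{m-1}$. Its eigenvalues are $E_1<\dots<E_m$, and its normalized eigenvectors, or \emph{modes}, are $\psi_s$, with $\psi_s(1)>0$. Let $P_x$ be the monic characteristic polynomial of its restriction to $[1,x]$. We use the standard identities
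\begin{equation}\label{eq:ident}
\psi_s(x)=\psi_s(1)\frac{P_{x-1}(E_s)}{a_1\cdots a_{x-1}},\qquad
\psi_s(1)\psi_s(m)=\frac{a_1\cdots a_{m-1}}{P_m'(E_s)} .
\end{equation}
All error terms $o(\cdot)$ below are bounded by deterministic sequences.

\begin{lemma}\label{lem:modes}
Fix $0<\omega<\gamma_*$. The following hold with probability tending to one as $m\to\infty$.

(a) $E_{s+1}-E_s\ge m^{-3}$ for all $s$.

(b) $|\psi_s(1)\psi_s(m)|=e^{-\gamma(E_s)m+o(m)}$ for all $s$.

(c) For all $0\le v\le2\gamma_*m$, the number of $s$ with $\psi_s(1)^2\ge e^{-v}$ is $\xi v/2+o(m)$. The same holds for $\psi_s(m)^2$.

(d) Some mode has $\gamma(E_s)=\gamma_*+o(1)$ and $\psi_s(1)=e^{-\omega m+o(m)}$.
\end{lemma}

\begin{proof}
Condition on the $a_i$. By Minami's estimate, in the form \cite{CGK}, an interval $I$ contains two eigenvalues with probability at most $C(m|I|)^2$. This gives (a).

By Wegner's estimate, the expected number of eigenvalues in $I$ is at most $Cm|I|$. Changing one $b_x$ changes that number by at most one. McDiarmid's inequality then shows that, with probability tending to one, every interval of length $m^{-1/4}$ contains at most $Cm^{3/4}$ eigenvalues. Together with (a) we get, for each fixed $\sigma>0$,
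\[
\sum_{s'\ne s}\log^+\frac{\sigma}{|E_s-E_{s'}|}\le C\sigma m+Cm^{3/4}\log m .
\]
The empirical eigenvalue distributions converge almost surely to $\mu$. Apply this to the equicontinuous functions $\log\max(|E-\cdot|,\sigma)$, and then let $\sigma\to0$. Using also the law of large numbers for $\log a_i$, we obtain
\[
\log\frac{|P_m'(E_s)|}{a_1\cdots a_{m-1}}=\gamma(E_s)m+o(m),\qquad
\log\frac{|P_{x-1}(E)|}{a_1\cdots a_{x-1}}\le\gamma(E)x+o(m),
\]
uniformly in $s$, $x\le m$ and $E\in\Sigma$. The first relation is (b).

Define $y_s$ by $\psi_s(1)=e^{-\gamma(E_s)y_s}$. By (b), $|\psi_s(m)|=e^{-\gamma(E_s)(m-y_s)+o(m)}$. The second relation, used in \eqref{eq:ident} from each end, gives
\[
|\psi_s(x)|\le e^{-\gamma(E_s)|x-y_s|+o(m)} .
\]
For continuous $f$ and $F$ it follows that
\[
\frac1m\sum_sf(y_s/m)F(E_s)=\frac1m\sum_xf(x/m)F(J)_{xx}+o(1)\longrightarrow\int_0^1f\int F\,d\mu .
\]
The limit follows from the ergodic theorem for polynomial $F$, and then by approximation. So the pairs $(y_s/m,E_s)$ are asymptotically distributed as Lebesgue measure on $[0,1]$ times $\mu$. This gives (d). Counting the modes with $2\gamma(E_s)y_s\le v$ gives (c), where uniformity follows from monotonicity in $v$.
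\end{proof}

\subsection{Boxes}

A \emph{leg} is a chain of $m$ sites together with one or two \emph{links}, the bonds $a_0$ and $a_m$ that join its ends to the rest of the system. Mode $s$ couples through the links with the strengths
\[
g_s=a_0\psi_s(1),\qquad g_s'=a_m\psi_s(m).
\]
By \eqref{eq:ident},
\begin{equation}\label{eq:gg}
g_sg_s'=\Pi/P_m'(E_s),\qquad \Pi=a_0a_1\cdots a_m .
\end{equation}

We need two classical facts. First, $(a_0,\dots,a_{m-1},b_1,\dots,b_m)\mapsto(E_s,g_s)_s$ is a diffeomorphism onto the set of ordered eigenvalues and positive weights, and
\begin{equation}\label{eq:jac}
\prod_{i=0}^{m-1}\frac{da_i}{a_i}\prod_{i=1}^mdb_i=\mathrm{const}\cdot\prod_sdE_s\,\frac{dg_s}{g_s}.
\end{equation}
This is the Jacobian formula of \cite[Section 2]{DE}, with $a_0$ as the radial variable of the vector $(g_s)$.

Second, for $X\subset\{1,\dots,m\}$ put $W_X=\prod_{s\in X}g_s^2\prod_{s<s'\in X}(E_s-E_{s'})^2$. Let $D_j=\sum_{|X|=j}W_X$ and $D_{-1}=1$. Heine's formulas \cite[Section 2.2]{Szego} give
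\begin{equation}\label{eq:heine}
a_j^2=\frac{D_{j+1}D_{j-1}}{D_j^2}\quad(0\le j<m),\qquad b_1+\dots+b_j=\frac1{D_j}\sum_{|X|=j}W_X\sum_{s\in X}E_s .
\end{equation}

\begin{lemma}\label{lem:box}
There is $\rho=m^{-C}$ with the following property for large $m$. Let $\mathcal G$ be a measurable set of parameter values of a leg. Suppose that Lemma~\ref{lem:modes}(a) holds on $\mathcal G$, and that all parameters have distance at least $m^{-2}$ from the endpoints of their ranges, the endpoint $a_-=0$ excepted. Then there are disjoint sets, called boxes, of total probability at least $\PP(\mathcal G)/4$. Each box has a reference point in $\mathcal G$ and the following properties.

(a) For each $s$, call the larger of $g_s,g_s'$ in modulus at the reference point the strong coupling, and call the other the weak coupling. Let $\theta_s$ be the logarithm of the modulus of the strong coupling. In the coordinates $(E_s,\theta_s)_s$ and $\log\Pi$, the box is a cube of the grid of mesh $\rho$. The probability density varies by at most a factor $2$ on it.

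(b) On the box, all $g_s$ and $g_s'$ equal their reference values up to a factor $1+o(1)$.

For a leg with one link, the only coupling counts as strong and the coordinate $\log\Pi$ is omitted.
\end{lemma}

\begin{proof}
Start with the coordinates $(E_s,\log g_s)_s$ and $\log\Pi$. By \eqref{eq:jac}, the map to $(\log a_i,b_i)$ has constant Jacobian. All $W_X$ are positive. Hence, where the eigenvalue gaps are at least $m^{-3}/2$, \eqref{eq:heine} shows that this map has derivatives bounded by a power of $m$.

Take a grid of mesh $\rho_1$, a sufficiently large negative power of $m$. Keep the cubes that meet $\mathcal G$, and choose a reference point in each. On such a cube every $\log a_i$ and $b_i$ varies by at most $m^{-3}$. The cube therefore lies in the support of the distribution, and by {\bf (A)} the density varies by a factor $1+O(m^{-2})$. Property (b) follows from \eqref{eq:gg}.

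Now replace $\log g_s$ by $\log|g_s'|$ for those $s$ whose strong coupling is $g_s'$. By \eqref{eq:gg} this change of coordinates preserves volume, and it is bi-Lipschitz near the cube with a constant polynomial in $m$. If $\rho/\rho_1$ is a sufficiently large negative power of $m$, the $\rho$-cubes contained in the image fill at least half of its volume. These are the boxes.
\end{proof}

\section{A Resonant Path Through the System}

\subsection{Geometry and Notation}

The set $N$ contains legs $L_0,\dots,L_{n+1}$ of $m$ sites along the first coordinate axis. Between $L_{j-1}$ and $L_j$ lies the $j$th \emph{core}, $1\le j\le n+1$, whose left and right end sites we call $l$ and $r$. There are two cases.

\emph{Case I} (Theorem~\ref{thm:chain}). A core is a pair of sites with an Ising coupling. We put $K=2$.

\emph{Case II} (Theorem~\ref{thm:comb}). Fix an integer $K$ with $K\xi\log2\ge2$. A core is a segment of $2K+1$ sites. At its sites number $2,4,\dots,2K$ we attach further legs of $m$ sites, the \emph{teeth}, in the second coordinate direction. The resulting subset of $\Z^d$ has no other bonds.

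In both cases $K\xi/2\ge1/\log2$. Fix $0<\delta\le\gamma_*/10$ and set
\[
u=\delta m,\qquad R=\begin{cases}\gamma_*m&\text{in Case I},\\ \gamma_*m+2u&\text{in Case II},\end{cases}\qquad k=\lceil3R/u\rceil .
\]
Then $u\le R/10$, and $k$ does not depend on $m$.

Constants $C$ do not depend on $\delta$, $n$ or $m$. The letter $\p$ denotes deterministic factors of the form $(nm)^Be^{o(m)}$, which may change from line to line. Here $B$ may depend on $\delta$, but not on $n$ or $m$. Only finitely many such factors occur. We can thus choose $c=c(\delta)>0$ so that each of them is at most $e^{u/10}$ when $n\le e^{cm}$ and $m$ is large. We write $X\approx Y$ if $Y/\p\le X\le\p Y$.

We apply Lemma~\ref{lem:box} to each leg. The set $\mathcal G$ is defined by the conditions of that lemma, the conclusions of Lemma~\ref{lem:modes}, and a condition on the links. In Case I we take $\omega=2\delta$ and require the links to be at least $m^{-2}$. In Case II we take $\omega=\delta$ and require them to lie in $[e^{-u}/4,e^{-u}/2]$. Since $a_-=0$ in Case II, we have $\PP(\mathcal G)\ge e^{-3u}$ in both cases.

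In each box of $L_j$, $1\le j\le n$, choose a mode $q_j$ as in Lemma~\ref{lem:modes}(d). This is the \emph{carrier}. These $n$ legs are identically distributed. By the pigeonhole principle there is thus a grid interval $I$ of length $\rho$ such that, for each of them, the boxes in which $E_{q_j}$ ranges over $I$ have total probability at least $e^{-4u}$. We keep only those boxes. We also require all couplings $a$ inside the cores to be at least $a_+/2$. Altogether we have restricted to an event of probability at least $e^{-Cnu}$.

From now on, fix one box for each leg. We may treat the box coordinates as independent and uniformly distributed, since this changes probabilities by a factor of at most $C^n$. By Lemma~\ref{lem:modes}(b,d),
\begin{equation}\label{eq:sizes}
|g_sg_s'|\le\p e^{-R},\qquad |g_{q_j}|\approx e^{-2u},\qquad |g'_{q_j}|\approx e^{-R+2u}.
\end{equation}

Assign each mode to the core to which it is strongly coupled. A core together with its modes is a \emph{cell}. Weak couplings join neighboring cells, and $q_j$ belongs to cell $j$. Call a mode \emph{near} if its strong coupling exceeds $e^{-u}$ in modulus at the reference point, and \emph{far} otherwise. There are no near modes in Case II. From now on we regard the near modes as part of their core. By \eqref{eq:sizes}, all weak couplings are at most $\p e^{-R/2}$ in modulus, and those of near modes are at most $\p e^{-R+u}$.

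Let $w_s=e^{2\theta_s}$, with reference value $\bar w_s$. For $j\le n$ we define the set $\cS_j$ of \emph{spectators} of cell $j$. It consists of the far modes $s\ne q_j$ of the cell with $\bar w_s\ge e^{-R+2u}$, where in Case II we only take modes of the teeth. By \eqref{eq:sizes}, any coupling whose square is at least $e^{-R+2u}$ is strong. A cell has at most $Cu$ near modes. Lemma~\ref{lem:modes}(c), applied to $K$ leg ends, therefore gives
\begin{equation}\label{eq:count}
\#\{s\in\cS_j:\bar w_s\ge e^{-v}\}\ge\frac{v}{\log2}-Cu,\qquad0\le v\le R .
\end{equation}
This is the only place where the condition on $\xi$ is used.

Next perform the Jordan-Wigner transformation along the first axis, listing each tooth immediately after its base site. Let $c_s$ be the annihilation operator of mode $s$, and let $\cN_s=c_s^*c_s$. For a number $E\in I$ to be chosen, write $E_{q_j}=E+\zeta_j$. Up to a constant, the Hamiltonian becomes
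\begin{equation}\label{eq:split}
H(z)=H_0+\sum_\alpha z_\alpha A_\alpha,\qquad H_0=\sum_jH_j^{\rm c}+\sum_{s\text{ far}}\hat E_s\cN_s .
\end{equation}
Here $\hat E_s=E$ for carriers and $\hat E_s=E_s$ otherwise. The operator $H_j^{\rm c}$ is the Hamiltonian of core $j$, normalized to vanish on the empty state. The parameters $z_\alpha$ are the couplings of the far modes, the weak couplings of the near modes, and the detunings $\zeta_j$. Each $A_\alpha$ has norm one. It is either $\cN_{q_j}$, or $c_y^*c_s+c_s^*c_y$ with a core site $y$. We only consider $|\zeta_j|\le e^{-2u}$, so that all $|z_\alpha|\le2e^{-u}$.

In Case II, the core bond to the right of the base of a tooth is multiplied by the parity of the number of particles in that tooth. This factor commutes with all far occupation numbers. Once those are fixed, it can be removed by a gauge transformation, so it does not affect the spectrum of the core.

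\subsection{Excluding Accidental Resonances}

Let $\mathfrak h_j$ be the one-particle Hamiltonian of core $j$, and let $G_j(E)=(\mathfrak h_j-E)^{-1}$. For a spectator $s\in\cS_j$, consider the system that consists only of core $j$ and the two modes $q=q_j$ and $s$, with energies $E$ and $E_s$ and with their strong couplings. For $X\subset\{q,s\}$, let $\cE(X)$ be the perturbation series for the energy of the state in which $X$ is occupied and the core is empty. We define $T_s$ as the coefficient of $w_qw_s$ in
\[
\cE(\{q,s\})-\cE(\{q\})-\cE(\{s\}).
\]
It measures the interaction between carrier and spectator, and it would vanish for free fermions.

\begin{lemma}\label{lem:nr}
One can choose $E$ in the middle half of $I$ such that the following hold with probability at least $1/2$.

(a) $|\cE+\sum_{s\text{ far}}\nu_s\hat E_s|\ge1/\p$. Here $\cE$ is any eigenvalue of $\sum_jH_j^{\rm c}$ with at most $k+1$ particles. The vector $\nu$ has entries in $\{0,\pm1\}$, at most $2k+2$ of them non-zero, and is such that the sum does not vanish identically in $E$ and the $E_s$.

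(b) $|G_j(E)_{lr}|\approx1$ for all cores, and $|T_s|\ge1/\p$ for all spectators.

This event does not depend on the carrier energies or on the $\theta_s$ of the spectators.
\end{lemma}

\begin{proof}
Take $E$ uniformly distributed on the middle half of $I$. There are at most $\p$ conditions. We show that the failure probability of each can be made smaller than any prescribed power of $1/(nm)$. A union bound and Fubini's theorem then give the lemma.

In (a), $\cE$ does not depend on $E$ or on the energies of the far modes. One of these variables occurs in the sum with a non-zero integer coefficient. So the expression is smaller than $\sigma$ in modulus with probability at most $4\sigma/\rho$. This proves (a), and with it the upper bound on $G_j(E)$.

\emph{Part (b), Case I.} Drop the index $j$ and put $E'=E_s$. Let $a$ be the coupling between $l$ and $r$. We absorb the one-particle part of the Ising term into $b_l$ and $b_r$. By the Schur complement formula, the block of $G(E)$ on $\{l,r\}$ is the inverse of
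\[
\begin{pmatrix}f_l(E)&a\\a&f_r(E)\end{pmatrix},\qquad f_y(E)=b_y-E-\sum_{s'\text{ near, attached at }y}\frac{w_{s'}}{E_{s'}-E}.
\]
Call its determinant $\Delta(E)$. As in (a), we may keep $E$ and $E'$ away from the poles of $f_l$ and $f_r$. Then $|\Delta(E)|,|\Delta(E')|\le\p$, and $G(E)_{lr}=-a/\Delta(E)$ has the required lower bound.

On two particles the interaction is the rank one operator $4\lambda|e_l\wedge e_r\rangle\langle e_l\wedge e_r|$. The carrier is attached at $r$, and $s$ is attached at some $y\in\{l,r\}$. To leading order, their one-particle eigenvectors on the core are multiples of $w_q^{1/2}G(E)e_r$ and $w_s^{1/2}G(E')e_y$ of modulus one. The eigenvalue equation for a rank one perturbation therefore gives
\[
T_s=\frac{\mathcal D^2}{(4\lambda)^{-1}+\Gamma},\qquad \mathcal D=G(E)_{lr}G(E')_{ry}-G(E)_{rr}G(E')_{ly}.
\]
Here $\Gamma$ is the expectation in $e_l\wedge e_r$ of the non-interacting two-particle resolvent of the core at energy $E+E'$. As in (a), we may assume $|\Gamma|\le\p$. Also $|\lambda|^{-1}\le\p$ by hypothesis. Finally,
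\[
|\Delta(E)\Delta(E')\mathcal D|=\begin{cases}a\,|f_l(E)-f_l(E')|,&y=r,\\ |a^2-f_l(E)f_r(E')|,&y=l.\end{cases}
\]
Each $f_y$ has at most $m$ poles and derivative at most $-1$ between them. It thus lies within $\sigma$ of a given number on a set of measure at most $2(m+1)\sigma$. Apply this first to make $|f_l(E)|\ge1/\p$, and then in the variable $E'$. This gives $|\mathcal D|\ge1/\p$.

\emph{Part (b), Case II.} The core is a segment of fixed length. So $|G(E)_{lr}|$ is the product of its couplings divided by $|\det(\mathfrak h-E)|$, and is bounded below.

The quantity $T_s$ is a rational function of $E$, $E'=E_s$ and the core parameters, which depends only on $K$ and on the tooth. Its denominator is bounded. Suppose that its numerator, of degree $D$, is not the zero polynomial. On a box with sides at least $\rho/2$ the numerator then has mean square at least $\rho^{2D}/C$. By \cite{CW}, it is smaller than $\sigma$ in modulus on a fraction at most $C(\sigma/\rho^D)^{1/D}$ of the box. It remains to show that $T_s\not\equiv0$.

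Undoing the Jordan-Wigner transformation, the reduced system is an xy model on the core with two extra spins. They are attached at the end $r$ and at an interior site $y$. Choose the gauge in which the core couplings are negative. In fourth order perturbation theory, the only term of $T_s$ that involves two particles in the core is
\[
-\langle\chi,(H^{\rm c}-E-E')^{-1}\chi\rangle,\qquad\chi=\sigma_y^+G(E)e_r+\sigma_r^+G(E')e_y .
\]
The other terms can be singular only where $E=E'$, or where $E$ or $E'$ is an eigenvalue of $\mathfrak h$.

Let $\epsilon_1<\epsilon_2$ be the lowest eigenvalues of $\mathfrak h$, with eigenvectors $\varphi_1>0$ and $\varphi_2$. Put $v_y(x)=\varphi_1(y)\varphi_2(x)-\varphi_2(y)\varphi_1(x)$. By the Jordan-Wigner transformation on the core and the Perron-Frobenius theorem, the two-particle ground state is simple, has energy $\epsilon_1+\epsilon_2$, and equals $\Phi(y,x)=|v_y(x)|$. Moreover, $v_y(x)$ has strictly opposite signs for $x<y$ and $x>y$.

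Thus $T_s$ has a pole along the line $E+E'=\epsilon_1+\epsilon_2$, unless $\langle\Phi,\chi\rangle$ vanishes identically on that line. On the line, the coefficient of $(\epsilon_1-E)^{-1}$ in $\langle\Phi,\chi\rangle$ is
\[
\varphi_1(r)\sum_x|v_y(x)|\varphi_1(x)-\varphi_2(y)\sum_x|v_r(x)|\varphi_2(x).
\]
Since $r$ is an endpoint, $v_r$ has constant sign, and the second term has modulus $\varphi_1(r)|\varphi_2(y)|$. Since $y$ is interior, $v_y$ changes sign. So the first term is strictly larger than $\varphi_1(r)|\sum_xv_y(x)\varphi_1(x)|=\varphi_1(r)|\varphi_2(y)|$. The coefficient is therefore not zero.
\end{proof}

We now freeze all random variables other than the $\zeta_j$ and the $\theta_s$ of the spectators, at values for which Lemma~\ref{lem:nr} holds. Define
\begin{equation}\label{eq:tj}
t_j=|g'_{q_j}\,g_{q_{j+1}}\,G_{j+1}(E)_{lr}|\approx e^{-R}\quad(1\le j<n),\qquad t_0=t_n=0,
\end{equation}
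where $g'_{q_j}$ is evaluated at $\zeta_j=0$. By \eqref{eq:gg}, these numbers depend only on the frozen variables. The true value of $g'_{q_j}$ differs by a factor $1+O(\p e^{-2u})$.

\subsection{Perturbation Theory}\label{sec:pt}

Choose subsets $S_j\subset\cS_j$. For $1\le j\le n$, let $|j\rangle$ be the state in which all $S_i$ and the carrier $q_j$ are occupied, and everything else is empty. These states have a common eigenvalue $E_*$ under $H_0$. Let $Q_0$ project onto their span, which we identify with $\C^n$.

Let $\cK$ be the subspace with the same total number of particles, in which the occupations of the far modes other than carriers differ from $\bigcup_iS_i$ in at most $k$ places. By Lemma~\ref{lem:nr}(a), the rest of the spectrum of $H_0$ on $\cK$ has distance at least $1/\p$ from $E_*$. Indeed, the linear form in that lemma vanishes only if those occupations are unchanged and exactly one carrier is occupied, and then the cores are empty.

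We treat the $z_\alpha$ as independent complex variables, and compress $H(z)$ to $\cK$. On a polydisc of radius $1/\p$, the Riesz projection $Q(z)$ for the eigenvalues near $E_*$ is analytic and satisfies $\|Q-Q_0\|\le1/4$. Following \cite[Chapter II, Section 4]{Kato}, put
\[
U=\big(QQ_0+(1-Q)(1-Q_0)\big)\big(1-(Q-Q_0)^2\big)^{-1/2},\qquad V=UQ_0,
\]
and let $h=Q_0U^{-1}(H-E_*)UQ_0$, with $H$ compressed to $\cK$. Both $V(z)$ and the $n\times n$ matrix $h(z)$ are analytic and bounded by a constant. For real $z$, $V$ is an isometry and $h$ is Hermitian. We need three properties.

\emph{Parity.} Let $\pi$ be the parity of the number of particles in any union of far modes and cores. Conjugation by $\pi$ preserves $\cK$, $H_0$ and $Q_0$. It changes the sign of exactly those couplings that leave the union. Hence $V$ and $h$ are conjugated by $\pi$ under this change of signs.

\emph{Cauchy estimates.} Let $z^\beta$ be a monomial of degree at most four. At the actual values of the parameters, the terms in the Taylor series of an entry of $h$ that are divisible by $z^\beta$ have total modulus at most $\p|z^\beta|$.

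\emph{Removing the truncation.} At the actual values of the parameters, the full Hamiltonian satisfies
\begin{equation}\label{eq:quasi}
\|V-Q_0\|\le\p e^{-u},\qquad\|(H-E_*)V-Vh\|\le e^{-2R}.
\end{equation}
The first bound is the Schwarz lemma. For the second, each $A_\alpha$ changes at most one far occupation number. So only the component of $V$ with exactly $k$ changed occupations can be mapped out of $\cK$. By parity, every monomial in this component contains a coupling of each of these $k$ modes. The component thus vanishes to order $k$ at $z=0$, and the Schwarz lemma bounds it by $C(\p e^{-u})^k$. This gives the claim, since $\sum|z_\alpha|\le1$ and $ku\ge3R$.

The same construction applies to a single cell with its weak couplings removed. We use it for the two states in which $S\subset\cS_j$, respectively $S\cup\{q_j\}$, is occupied. Each is a simple eigenvector of $H_0$ in its truncated space. Call the perturbed eigenvalues $\cE_j(S)$ and $\cE_j(S\cup\{q_j\})$. The energy of the carrier in the presence of $S$, measured from $E$, is
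\[
\phi_j(S)=\cE_j(S\cup\{q_j\})-\cE_j(S)-E .
\]

\subsection{Tuning the Carriers}

Put $\kappa=e^{-R-u}$.

\begin{lemma}\label{lem:tune}
With probability at least $e^{-Cnu}$ in the variables that are not frozen, all $|\zeta_j|\le e^{-2u}$ and there are sets $S_j\subset\cS_j$ with
\begin{equation}\label{eq:tuned}
|\phi_j(S_j)-t_{j-1}-t_j|\le2\kappa,\qquad1\le j\le n .
\end{equation}
\end{lemma}

\begin{proof}
The conditions for different cells involve disjoint sets of independent variables. We therefore fix $j$, drop it from the notation, and prove the lower bound $e^{-Cu}$.

By parity, $\phi(S)$ is an analytic function of $\zeta$ and of the $w_s$. When $w_q=0$ the carrier decouples, and $\phi(S)=\zeta$. Hence
\[
\phi(S)=\zeta+w_qF_S(\zeta,w),
\]
where $F_S$ and its derivatives of first and second order are bounded by $\p$. Since $w_q\approx e^{-4u}$, we have $\partial_\zeta\phi(S)=1+O(e^{-3u})$. The equation $\phi(S)=t_{j-1}+t_j$ thus has a unique solution $\zeta_S(\theta)$, and $|\zeta_S|\le e^{-3u}$. Condition \eqref{eq:tuned} holds whenever $\zeta$ lies in
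\[
X(\theta)=\bigcup_{S\subset\cS}[\zeta_S-\kappa,\zeta_S+\kappa].
\]

Let $s$ be a spectator. The value of $\partial_{w_s}F_S$ at $\zeta=0$, $w=0$ is determined by the system in which only $q$ and $s$ are coupled to the core. The other occupations can at most change the sign of a core bond, which is a gauge transformation. This value therefore depends on $S$ only through whether $s\in S$, and its two possible values differ by $T_s$. At the actual parameters, $\partial_{w_s}F_S$ differs from it by at most $\p e^{-2u}$.

Now let $s\in S\setminus S'$. Implicit differentiation gives
\[
\partial_{\theta_s}(\zeta_S-\zeta_{S'})=-2w_qw_s\big(T_s+O(\p e^{-2u})\big)
\]
throughout the box. By Lemma~\ref{lem:nr}(b) this has constant sign and modulus at least $w_q\bar w_s/\p$. Integration over $\theta_s$ yields
\begin{equation}\label{eq:pair}
\PP\big(|\zeta_S-\zeta_{S'}|\le2\kappa\big)\le\kappa e^{5u}/\bar w_s .
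\end{equation}

Number the spectators $1,\dots,M$ in order of decreasing $\bar w$. By \eqref{eq:count},
\[
2^{-i}\le e^{Cu}\bar w_i,\qquad2^{-M}\le e^{Cu}\kappa .
\]
Let $Y(\theta)$ be the number of ordered pairs $(S,S')$ with $|\zeta_S-\zeta_{S'}|\le2\kappa$. Among all $4^M$ pairs, a fraction $2^{-i}$ first differ at spectator $i$. So \eqref{eq:pair} gives
\[
\E\,Y\le4^M\Big(2^{-M}+\kappa e^{5u}\sum_{i=1}^M\frac{2^{-i}}{\bar w_i}\Big)\le4^M\kappa e^{Cu}.
\]
Apply the Cauchy-Schwarz inequality to the sum of the indicator functions of the $2^M$ intervals. This shows that $X$ has Lebesgue measure at least $2\kappa4^M/Y$. By Jensen's inequality its expected measure is at least $e^{-Cu}$. Finally, $E+X\subset I$, and $E+\zeta$ is uniformly distributed on $I$ and independent of $\theta$. The claim follows.
\end{proof}

\subsection{The Effective Chain}

\begin{lemma}\label{lem:eff}
On the event of Lemma~\ref{lem:tune}, with the sets $S_j$ provided there, there is a real number $e_0$ such that
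\[
\|h-e_0-h^0\|\le\p e^{-R-u}.
\]
Here $h^0$ is a real symmetric tridiagonal matrix with $h^0_{jj}=t_{j-1}+t_j$ and $|h^0_{j,j+1}|=t_j$.
\end{lemma}

\begin{proof}
It is enough to estimate each entry, since factors of $n$ are absorbed in $\p$.

\emph{Diagonal entries.} First set all weak couplings to zero. The particle number of each cell is then conserved, so $h$ is diagonal. By \eqref{eq:quasi}, $V|j\rangle$ is an approximate eigenvector of the full Hamiltonian with energy $E_*+h_{jj}$. The product of the perturbed states of the single cells is another one, with energy $\sum_i\cE_i(S_i)+E+\phi_j(S_j)$. Both have errors at most $\p e^{-2R}$, and both are close to $|j\rangle$. So the two energies agree up to $\p e^{-2R}$. By \eqref{eq:tuned}, $h_{jj}$ then equals $t_{j-1}+t_j+O(\kappa)$ up to a constant independent of $j$.

Next consider the monomials in $h_{jj}$ that contain a weak coupling. By parity for the union of the first $i$ cells, for each $i$, they contain at least two weak factors. Those that contain no coupling or detuning of a carrier do not depend on $j$, because the carriers decouple when these parameters vanish. We add them to $e_0$. Each remaining monomial is divisible by one of two kinds of product:
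\begin{itemize}
\item two weak couplings and a factor $\zeta_i$ or $g_{q_i}$, of total size at most $\p e^{-R-2u}$;
\item a weak carrier coupling $g'_{q_i}$ and another weak factor, of total size at most $\p e^{-3R/2+2u}$.
\end{itemize}
By the Cauchy estimates they contribute at most $\p e^{-R-u}$.

\emph{Off-diagonal entries.} Let $i<j$, and consider a monomial in $h_{ij}$. By parity, it has odd degree in the couplings of $q_i$, odd degree in those of $q_j$, and even degree in those of any other far mode. For each $i\le i'<j$ it also has odd degree in the weak couplings of the modes of $L_{i'}$. So one of these weak couplings occurs to an odd power, and there are three possibilities:
\begin{itemize}
\item it belongs to a near mode, and has size at most $\p e^{-R+u}$;
\item it belongs to a far mode $s\ne q_i$, and the monomial is divisible by $g_sg_s'$, of size at most $\p e^{-R}$;
\item $i'=i$, and it is $g'_{q_i}$, of size at most $\p e^{-R+2u}$.
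\end{itemize}
If $j\ge i+2$, there are two such factors from different legs. Hence $|h_{ij}|\le\p e^{-2R+3u}$.

Let $j=i+1$. In the first two cases the monomial also contains couplings of $q_i$ and $q_j$, and the contribution is at most $\p e^{-R-3u}$. In the third case the monomial is divisible by $g'_{q_i}g'_{q_j}$ or by $g'_{q_i}g_{q_j}$. The former monomials contribute at most $\p e^{-2R+4u}$. Proper multiples of $g'_{q_i}g_{q_j}$ contribute at most $\p e^{-R-u}$.

There remains the monomial $g'_{q_i}g_{q_j}$ itself. In second order perturbation theory the particle moves from $q_i$ into the empty core $j$, and from there to $q_j$. The coefficient is therefore $\pm G_j(E)_{lr}$. Comparison with \eqref{eq:tj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:chain} and \ref{thm:comb}]
Summing over the boxes and integrating over the frozen variables, we find that Lemma~\ref{lem:eff} applies on an event $\Omega_0$ of probability at least $e^{-Cnu}$. We work on this event.

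After a change of signs of the basis vectors, $h^0$ is the Laplacian of a path with edge weights $t_j$. The constant vector is an eigenvector with eigenvalue zero, and all other eigenvalues are at least $n^{-2}\min_{1\le j<n}t_j$. Put $f(t)=\langle n|e^{-ith^0}|1\rangle$. By \eqref{eq:tj} there is a deterministic $T=\p e^R$ such that
\[
\Big|\frac1T\int_0^Tf(t)\,dt\Big|\ge\frac1{2n}.
\]
Now $f(0)=0$ and $|f'|\le\|h^0\|\le\p e^{-R}$. It follows that $\frac1{4n}\le|f(t)|\le\frac1{2n}$ on a fraction at least $1/\p$ of the interval $[0,T]$.

Let $p_j=|j\rangle\langle j|$. By \eqref{eq:quasi}, Lemma~\ref{lem:eff} and Duhamel's formula, for $0\le t\le T$,
\[
\|\cN_{q_j}V-Vp_j\|\le\p e^{-u},\qquad\big\|e^{-it(H-E_*-e_0)}V-Ve^{-ith^0}\big\|\le\p e^{-u},
\]
and the second bound also holds for $-t$. Consequently
\[
\big\|[\tau_t^N(\cN_{q_n}),\cN_{q_1}]\big\|\ge\big\|[e^{ith^0}p_ne^{-ith^0},p_1]\big\|-\p e^{-u}=|f(t)|\sqrt{1-|f(t)|^2}-\p e^{-u}.
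\]
The average of the left side over $[0,T]$ is thus at least $1/\p$.

The operator $\cN_{q_j}$ is a sum of $m^2$ terms $\psi_{q_j}(x)\psi_{q_j}(x')c_x^*c_{x'}$. Each is a product of at most $m$ single-site operators in $L_j$, of norm at most one. By the Leibniz rule,
\[
\frac1T\int_0^T\sum_{x\in L_n,\,y\in L_1}\ \sum_{i,i'=1}^3\big\|[\tau_t^N(\sigma_x^i),\sigma_y^{i'}]\big\|\,dt\ge\frac1\p\qquad\text{on }\Omega_0 .
\]
Take expectations. For some deterministic $t\le T$, $x$, $y$, $i$ and $i'$, the expected commutator norm is then at least $e^{-Cnu}/\p\ge e^{-(C+1)\delta nm}$. We have $|x-y|\ge(n-2)m$ and $T\le e^{R+u}\le e^{2\gamma_*m}$. Since $C$ does not depend on $\delta$, we obtain \eqref{eq:lower} by taking $\delta\le\varepsilon/(C+1)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conrem}

\subsection{The work by De Roeck and Huveneers \cite{DH}}

In an avalanche, a thermal region absorbs localized orbitals one at a time. Each absorbed orbital halves the level spacing, and this competes with the exponential decay of the couplings. Here nothing thermalizes. The spectators keep their occupations, and each doubles the number of frequencies available to the carrier. The two counts lead to the same threshold, but ours needs no thermal seed beyond a single Ising bond. The price is that our initial states are exceptional. This is harmless for Lieb-Robinson bounds, which concern operator norms, but our results say nothing about typical states. We expect the condition $\xi\log2\ge1$ to be sharp for sparse interactions, and have not proved this.

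\subsection{Weaker bounds and other models}

Each step of the resonant path has length about $m$ and costs a probability $e^{-C\delta m}$. Since $\delta$ is arbitrary, every exponential rate is excluded. The conditional localization theorem of \cite{DHH} allows resonant regions with stretched exponential probability, and our estimates do not contradict a statement of that form. To do so one would have to use spectators much closer to the cores, and control perturbation theory to an order that grows with $m$.

We use the randomness of the couplings $a_{xy}$ to vary energies and weights independently. We also use that the spectators move freely along the legs. For the latter reason our proof does not cover the XXZ chain with constant anisotropy, or the xy model restricted to cubes in $\Z^d$. Theorem~\ref{thm:comb} does show that, for these distributions, no argument which is insensitive to the shape of the volume can extend the bound of \cite{HSS} to higher dimension.

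\end{document}
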